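\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\NI}{\noindent}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\bigskip{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\sub}[1]{\medskip{\it #1}\par\nopagebreak\medskip}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1}\ \slshape}{\par\medskip}

\begin{document}

\title{Strictly ergodic Hamiltonian loops\\ from a single Darboux chart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\NI
Polterovich proved that closed connected symplectic manifolds carry
contractible strictly ergodic loops of Hamiltonian diffeomorphisms, and that
strict ergodicity is generic in the closure of the trivial skew products. We
give a short proof of this theorem. Its main step is to make a function of
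zero mean uniformly small by averaging over Hamiltonian diffeomorphisms. We do
this by iterating one explicit operator, built from translations of one
Darboux ball, which contracts the oscillation of every function. No covering
combinatorics, measure-theoretic rearrangement or duality is involved, and the
flux conjecture is not needed.

\sect{1. Introduction and results}

\sub{1.1 Loops and skew products}

Throughout, $(Y,\Omega)$ is a closed connected symplectic manifold of dimension
$2n$, and $G$ is its group of Hamiltonian diffeomorphisms. Put $S^1=\R/\Z$ and
$X=S^1\times Y$. Let $\mu$ be the normalized volume on $Y$, and let
$m=dt\times\mu$. Means of functions on $Y$ and $X$ refer to $\mu$ and $m$, and
$\|\cdot\|$ is the uniform norm.

A number $\alpha\in S^1$ and a smooth loop $h:S^1\to G$ determine the
diffeomorphism
$$T_{h,\alpha}(t,y)=(t+\alpha,h(t)y)$$
of $X$. It preserves $m$, and $m$ has full support. Hence $T_{h,\alpha}$ is
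{\it strictly ergodic} exactly when it has no other invariant Borel probability
measure. In that case $\alpha$ is irrational, since for $\alpha=p/q$ the measure
$(1+\cos 2\pi qt)\,m$ is invariant too. Following [P], call the loop $h$
strictly ergodic if $T_{h,\alpha}$ is so for some $\alpha$.

The maps $T_{h,\alpha}$ form a topological group $D$ in the
$C^\infty$-topology; as a space, $D=S^1\times C^\infty(S^1,G)$. It contains the
shifts $S_\alpha(t,y)=(t+\alpha,y)$ and the subgroup $D_0$ of maps
$\phi_g(t,y)=(t,g(t)y)$, where $g$ is a smooth loop in $G$. Let ${\cal R}$ be
the closure in $D$ of
$$\{\phi S_\alpha\phi^{-1}\;|\;\phi\in D_0,\ \alpha\in S^1\}.$$
Equivalently, ${\cal R}$ is the closure of the set of pairs $(\alpha,h)$ with
$h(t)=g(t+\alpha)^{-1}g(t)$ for some smooth loop $g$.

\sub{1.2 The existence theorem}

We prove the following two statements, which are Theorems 1.2.A and 1.2.B
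of~[P].

\begin{stat}{Theorem 1.2.A.}
The group $G$ contains a smooth contractible strictly ergodic loop.
\end{stat}

\begin{stat}{Theorem 1.2.B.}
The strictly ergodic elements of ${\cal R}$ form a residual subset of
${\cal R}$. This subset is dense.
\end{stat}

Connectedness of $Y$ is clearly necessary. In [P] it is also assumed that $G$ is
$C^\infty$-closed in ${\rm Diff}(Y)$. This always holds, by Ono's proof of the
flux conjecture [O]. We use neither the assumption nor Ono's theorem.

The proof occupies \S 2 and \S 3. Apart from standard facts on the
$C^\infty$-topology and on Hamiltonian isotopies, it uses only Darboux's
theorem, Baire's theorem and the equidistribution of irrational rotations.

\sub{1.3 Earlier proofs}

The general scheme is the conjugation method of Anosov and Katok [AK], in the
Baire category form due to Fathi and Herman [FH]; see [GW] and [N] for skew
products. In [P] this scheme reduces the theorem to the averaging property
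2.1.A below, and the difficulty lies there. I know of two earlier proofs of
that property.

Polterovich derives it, by a nonlinear recursion, from a quantitative covering
property of $G$. The covering property is established using cubical partitions,
Hamiltonian transport of families of cubes, and Katok's Basic Lemma [K] on
approximate rearrangement of sets by Hamiltonian maps. This takes Sections 3
and 4 of [P]. Buhovsky and Stoki\'c [BS, \S 4.1] argue by duality. They separate
zero from the convex hull of an orbit by a functional, smooth the functional,
and apply an $L^1$ averaging lemma. The last two steps follow Lempert [L], whose
$L^1$ lemma again rests on Katok's.

The new part of this paper is \S 2, which replaces these arguments by a direct
computation. Bring a point into a fixed Darboux ball and translate it by a
random vector. With a definite probability the result is uniformly distributed
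in the ball, wherever the point started. This is Doeblin's condition from the
theory of Markov chains [D], and the contraction that it implies is classical.
Averages over cut-off translations appear in [L, \S 2], where they serve as
mollifiers. The observation made here is that they already do all of the
averaging.

Section 3 is the classical scheme, as in [FH] and [P, \S 5], written out in full
with two economies: only one function on $Y$ has to be averaged, and minimality
needs no separate treatment. In 3.3 we run the same argument on loops equipped
with a contraction. A footnote in [P, 5.3] anticipates that a change of topology
should remove the closedness assumption.

\sub{1.4 The obstruction}

The other general result of [P] already has a proof of a few lines. We recall
that proof for completeness, and claim no novelty for it. If a loop $h$ is
generated by the Hamiltonian $H$, normalized to have zero mean at each time, put
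$\length(h)=\int_0^1\|H(t,\cdot)\|\,dt$. For $\gamma\in\pi_1(G)$ let
$\|\gamma\|$ be the infimal length of a loop in the class $\gamma$, and let
$\|\gamma\|_\infty=\lim\|\gamma^N\|/N$.

\begin{stat}{Theorem 1.4.A {\rm ([P, 1.3.A])}.}
If $\gamma$ contains a smooth strictly ergodic loop, then
$\|\gamma\|_\infty=0$.
\end{stat}

{\it Proof:} Let $T=T_{h,\alpha}$ be strictly ergodic, with $h$ in the class
$\gamma$, and set $E(t,y)=H(t,h(t)y)$. Write $T^N=T_{h_N,N\alpha}$. The loop
$h_N(t)=h(t+(N-1)\alpha)\cdots h(t)$ represents $\gamma^N$. By the product rule
its normalized Hamiltonian satisfies
$$H_N(t,h_N(t)y)=\sum_{j=0}^{N-1}E\circ T^j(t,y).$$
For a homeomorphism of a compact metric space with a unique invariant
probability measure, time averages of a continuous function converge uniformly
to its mean [W, Theorem 6.19]. As $E$ has zero mean, $\length(h_N)=o(N)$.
\QED

The application to the blow up of the projective plane, [P, 1.1.B], is deduced
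from 1.2.A and 1.4.A exactly as in [P, 1.3].

\sect{2. Averaging in one Darboux chart}

\sub{2.1 A contracting operator}

\begin{stat}{Averaging property 2.1.A.}
Let $H\in C(Y)$ have zero mean, and let $\eps>0$. Then there are
$a_1,\dots,a_N\in G$ with
$$\Big\|\frac1N\sum_{i=1}^N H\circ a_i\Big\|<\eps.$$
\end{stat}

Write $\osc H=\max H-\min H$, and let ${\cal K}(H)\subset C(Y)$ be the closed
convex hull of $\{H\circ a\;|\;a\in G\}$.

\begin{stat}{Lemma 2.1.B.}
There are an operator $P:C(Y)\to C(Y)$ and a number $\delta\in(0,1]$ such that
for all $H\in C(Y)$
$$PH\in{\cal K}(H)\qquad\text{and}\qquad \osc PH\le(1-\delta)\osc H.$$
\end{stat}

{\it Proof of 2.1.A:} The set ${\cal K}(H)$ is closed, convex and
$G$-invariant, so it contains all the iterates $P^jH$. Its elements have zero
mean, and therefore
$$\|P^jH\|\le\osc P^jH\le(1-\delta)^j\osc H\to0.$$
Thus $0\in{\cal K}(H)$, and some convex combination of functions $H\circ a$ has
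norm less than $\eps$. We may take its weights to be rational. Repeating terms
then makes them equal.
\QED

\sub{2.2 Proof of 2.1.B}

1) Choose a Darboux chart identified with $4B$, where $B\subset\R^{2n}$ is a
small open ball centered at the origin. Fix a smooth function $\chi$ with
compact support in $4B$ and equal to $1$ on $3B$. For $v\in\R^{2n}$ let $L_v$ be
the linear function whose Hamiltonian vector field is the constant field $v$.
Let $\tau_v\in G$ be the time one map of $\chi L_v$. It depends continuously
on $v$, and
$$\tau_v(x)=x+v\qquad\text{for } x\in B,\ v\in 2B,$$
because the segment from $x$ to $x+v$ stays in $3B$.

Every point of $Y$ is the center of such a chart, so the orbits of $G$ are open.
Since $Y$ is connected, $G$ acts transitively. By compactness there are
$f_1,\dots,f_k\in G$ such that the sets $f_i^{-1}(B)$ cover $Y$.

\medskip

2) Writing $|\cdot|$ for Lebesgue measure in the chart, define
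$$PH(y)=\frac1{k\,|2B|}\sum_{i=1}^k\int_{2B}H(\tau_vf_iy)\,dv .$$
The Riemann sums of this expression are convex combinations of the functions
$H\circ\tau_v\circ f_i$, and they converge uniformly in $y$. Hence
$PH\in{\cal K}(H)$.

\medskip

3) Put $\delta=|B|/(k|2B|)$, and let $b$ be the average of $H$ over $B$. Given
$y\in Y$, choose $i$ such that $x=f_iy$ lies in $B$. As $v$ runs over
$B-x\subset 2B$, the point $\tau_vf_iy=x+v$ runs over $B$. So this part of the
$i$-th integral carries weight $\delta$ in $PH(y)$ and contributes exactly
$\delta b$. The rest carries weight $1-\delta$. Consequently
$$\delta b+(1-\delta)\min H\;\le\;PH(y)\;\le\;\delta b+(1-\delta)\max H .$$
Since $b$ does not depend on $y$, we get $\osc PH\le(1-\delta)\osc H$.
\QED

\sect{3. From averaging to strict ergodicity}

\sub{3.1 Rapidly traversed loops}

\begin{stat}{Lemma 3.1.A.}
Let $F\in C(X)$ have zero mean, let $\eps>0$, and let $r$ be rational. There is
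a smooth loop $g$ in $G$ with $g(t+r)=g(t)$ and
$$\Big|\int_0^1F(t,g(t)y)\,dt\Big|<\eps\qquad\text{for all } y\in Y.$$
\end{stat}

{\it Proof:} Apply 2.1.A, with $\eps/3$, to $H(y)=\int_0^1F(t,y)\,dt$. Join the
identity to each of the resulting maps $a_1,\dots,a_N$ by a Hamiltonian isotopy
$a_i^s$, $s\in[0,1]$. Take a smooth function $\beta:S^1\to[0,1]$ which vanishes
near the points $i/N$ and equals $1$ outside a set of measure $\eta$, where
$2\eta\|H\|<\eps/3$. The formula
$$\ell(u)=a_i^{\beta(u)},\qquad \frac{i-1}N\le u\le\frac iN,$$
defines a smooth loop. Outside a set of measure $\eta$ it equals $a_i$ on the
$i$-th interval. Hence
$$\Big|\int_0^1H(\ell(u)y)\,du\Big|<\frac{2\eps}3\qquad\text{for all } y\in Y.$$
Set $g(t)=\ell(Mt)$, where $M$ is a large multiple of the denominator of $r$.
Then $g(t+r)=g(t)$. The substitution $t=(j+u)/M$ gives
$$\int_0^1F(t,g(t)y)\,dt=
\int_0^1\Big[\frac1M\sum_{j=0}^{M-1}F\Big(\frac{j+u}M,\,\ell(u)y\Big)\Big]du .$$
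The bracket is a Riemann sum for $H(\ell(u)y)$. Since $F$ is uniformly
continuous, for large $M$ the error is less than $\eps/3$ for all $u$ and $y$.
\QED

\sub{3.2 Proof of 1.2.B: residuality}

For $F\in C(X)$ of zero mean and $\eps>0$, consider the open subset
$$U(F,\eps)=\Big\{T\in{\cal R}\;\Big|\;
\Big\|\frac1N\sum_{j=0}^{N-1}F\circ T^j\Big\|<\eps\ \text{ for some } N\Big\}$$
of ${\cal R}$.

\medskip

1) We show that $U(F,\eps)$ is dense. The maps $\phi S_r\phi^{-1}$ with
$\phi\in D_0$ and $r$ rational are dense in ${\cal R}$, so it is enough to
approximate one of them. Let $g$ be the loop given by 3.1.A for $F\circ\phi$,
$\eps$ and $r$. Put
$$\psi=\phi\,\phi_g,\qquad T_\alpha=\psi S_\alpha\psi^{-1}\in{\cal R}.$$
As $\phi_g$ commutes with $S_r$, we have $T_\alpha\to\phi S_r\phi^{-1}$ when
$\alpha\to r$. It remains to see that $T_\alpha\in U(F,\eps)$ for every
irrational $\alpha$.

Let $E=F\circ\psi$, so that $F\circ T_\alpha^j=E\circ S_\alpha^j\circ\psi^{-1}$.
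For irrational $\alpha$,
$$\frac1N\sum_{j=0}^{N-1}E(t+j\alpha,y)\to\int_0^1E(u,y)\,du
\qquad\text{uniformly on } X.$$
(This holds for every continuous $E$: sum a geometric series for the functions
$e^{2\pi ipt}f(y)$, $p\in\Z$, whose span is dense.) By the choice of $g$, the
limit has norm less than $\eps$. Composition with $\psi^{-1}$ preserves norms,
so $T_\alpha\in U(F,\eps)$.

\medskip

2) Let $\{F_i\}$ be a dense sequence in the space of continuous functions of
zero mean on $X$. By step 1 the set
$${\cal E}=\bigcap_{i,l\ge1}U(F_i,1/l)$$
is residual in ${\cal R}$. Let $T\in{\cal E}$, and let $\nu$ be a $T$-invariant
probability measure. The function $F_i$ has the same $\nu$-integral as its time
averages, so $|\int F_i\,d\nu|<1/l$ for all $i$ and $l$. Thus $\nu$ vanishes on
all functions of zero mean, that is, $\nu=m$. So every $T\in{\cal E}$ is
strictly ergodic.
\QED

\sub{3.3 Proof of 1.2.A, and density in 1.2.B}

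We repeat step 1 of 3.2, keeping track of contractions. Let $\tilde D$ consist
of the pairs $(\alpha,\{h_s\})$, where $h_s(t)y$ is smooth in
$(s,t,y)\in[0,1]\times X$ and, for each $t$, the path $s\mapsto h_s(t)$ is a
Hamiltonian isotopy starting at the identity. Regarded as the maps
$$(s,t,y)\mapsto(s,t+\alpha,h_s(t)y),$$
these pairs form a topological group in the $C^\infty$-topology. Restriction to
$s=1$ is a continuous homomorphism $\pi:\tilde D\to D$, and every loop in its
image is contractible in $G$.

The space $\tilde D$ is completely metrizable. Indeed, in the completely
metrizable space $S^1\times C^\infty([0,1]\times X,Y)$, the condition that all
$h_s(t)$ be diffeomorphisms is open. Within this open set the remaining
conditions are closed. They say that $h_0(t)={\rm id}$, and that the velocity
fields $V_{s,t}$ of the isotopies satisfy $\int_c\iota_{V_{s,t}}\Omega=0$ for
every closed curve $c$ in $Y$.

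Let $\tilde S_\alpha=(\alpha,\{{\rm id}\})$, and let $\tilde{\cal R}$ be the
closure in $\tilde D$ of the elements $\phi\tilde S_\alpha\phi^{-1}$ with
$\pi(\phi)\in D_0$. Then $\tilde{\cal R}$ is a non-empty Baire space, and
$\pi(\tilde{\cal R})\subset{\cal R}$.

Each set $\tilde{\cal R}\cap\pi^{-1}U(F,\eps)$ is open in $\tilde{\cal R}$. To
see that it is dense, take $\phi$ as above and a rational $r$, and construct
$g$ as in 3.1 for the function $F\circ\pi(\phi)$. Replacing $\beta$ by $s\beta$
in that construction gives a contraction $\{g_s\}$ of $g$ through loops of
period $r$. So $\phi_g$ has a lift $\tilde\phi_g=(0,\{g_s\})$ which commutes with
$\tilde S_r$. As $\alpha\to r$, the elements
$$(\phi\tilde\phi_g)\,\tilde S_\alpha\,(\phi\tilde\phi_g)^{-1}\in\tilde{\cal R}$$
converge to $\phi\tilde S_r\phi^{-1}$. For irrational $\alpha$ they project into
$U(F,\eps)$, by step 1 of 3.2. This proves density.

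By Baire's theorem, $\tilde{\cal R}\cap\pi^{-1}({\cal E})$ is dense in
$\tilde{\cal R}$. Any of its elements projects to a strictly ergodic map
$T_{h,\alpha}$ with $h$ smooth and contractible. This proves 1.2.A.

It follows also that every shift $S_\alpha$ is a limit of strictly ergodic
elements of ${\cal R}$. Conjugation by $D_0$ preserves both ${\cal R}$ and
strict ergodicity, so these elements are dense in ${\cal R}$. This is the last
assertion of 1.2.B.
\QED

\bigskip

\NI{\bf References}

\begin{description}

\item[{\rm [AK]}] D.~Anosov and A.~Katok, New examples in smooth ergodic theory.
Ergodic diffeomorphisms, {\it Trans. Moscow Math. Soc.} {\bf 23} (1970), 1--35.

\item[{\rm [BS]}] L.~Buhovsky and M.~Stoki\'c, Flexibility of the adjoint action
of the group of Hamiltonian diffeomorphisms, arXiv:2303.04106.

\item[{\rm [D]}] W.~Doeblin, Sur les propri\'et\'es asymptotiques de mouvements
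r\'egis par certains types de cha\^{\i}nes simples, {\it Bull. Math. Soc.
Roumaine Sci.} {\bf 39} (1937).

\item[{\rm [FH]}] A.~Fathi and M.~Herman, Existence de diff\'eomorphismes
minimaux, {\it Ast\'erisque} {\bf 49} (1977), 37--59.

\item[{\rm [GW]}] S.~Glasner and B.~Weiss, On the construction of minimal skew
products, {\it Israel J. Math.} {\bf 34} (1979), 321--336.

\item[{\rm [K]}] A.~Katok, Ergodic perturbations of degenerate integrable
Hamiltonian systems, {\it Math. USSR Izvestija} {\bf 7} (1973), 535--571.

\item[{\rm [L]}] L.~Lempert, On the adjoint action of the group of symplectic
diffeomorphisms, arXiv:2009.06729.

\item[{\rm [N]}] M.~Nerurkar, On the construction of smooth ergodic
skew-products, {\it Ergodic Theory Dynam. Systems} {\bf 8} (1988), 311--326.

\item[{\rm [O]}] K.~Ono, Floer--Novikov cohomology and the flux conjecture,
{\it Geom. Funct. Anal.} {\bf 16} (2006), 981--1020.

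\item[{\rm [P]}] L.~Polterovich, Hamiltonian loops from the ergodic point of
view, {\it J. Eur. Math. Soc.} {\bf 1} (1999), 87--107; arXiv:math/9806152.

\item[{\rm [W]}] P.~Walters, {\it An Introduction to Ergodic Theory},
Springer, 1982.

\end{description}

\end{document}
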